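\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Fh}{\mathcal F_h(G^*)}
\newcommand{\hc}{\operatorname{hc}}

\title{A short proof of the Whittaker model theorem\\ for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sevostyanov showed that the centers of the quantum group $U_h(\g)$ and of the
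quantized function algebra $\Fh$ have Whittaker models: each center is
isomorphic to the space of invariants in a Borel subalgebra for an action
defined by a non--singular character. We deduce both results from two short
lemmas, one about the quadratic Casimir element and one about
$\mathfrak{sl}_2$. The proof uses no cross--section, no Poisson reduction, and
not even Kostant's theorem for $U(\g)$. It applies to every simple Lie algebra,
including $E_6$, under a weaker hypothesis on the character. We also give a
short uniform proof of the cross--section theorem that the original argument
required.
\end{abstract}

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra. Kostant \cite{K2} proved in 1978 that
the projection $U(\g)\to U(\bb_-)$ defined by a non--singular character of
$\n_+$ maps the center isomorphically onto the space of $\n_+$--invariants. In
his thesis \cite{S}, Sevostyanov extended this \emph{Whittaker model} to two
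quantum algebras. One is $U_h(\g)$, in a realization attached to a Coxeter
element $s$ (Theorems $\mathrm A_h$ and $\mathrm B_h$ of \cite{S}). The other is
the quantized algebra $\Fh$ of functions on the dual Poisson--Lie group
(Theorems $\mathrm A_q$ and $\mathrm B_q$). In each case the hard assertion is
that every invariant comes from the center.

The proofs known to us obtain this assertion from geometry. For $U_h(\g)$ one
reduces modulo $h$ to Kostant's theorem \cite{S,S2}. That theorem rests on the
Kostant slice and on the fact that the fundamental invariants are coordinates on
it \cite{K1,K2}. For $\Fh$ the proof in \cite{S} uses Poisson reduction for the
dressing action, a cross--section theorem for the cell $N_+sN_+$, and
Steinberg's theorem on regular conjugacy classes \cite{St}. The cross--section
theorem is proved there by cases, and $E_6$ is left out.

Our aim is to replace all of this by one direct argument. An invariant $v$ has a
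constant term $v_0$, which is a function on the Cartan subalgebra. The Casimir
element shows that $v_0$ determines $v$. The formula for $[e_i^m,f_i]$ shows
that $v_0$ is invariant under the shifted action of the Weyl group and, for
$\Fh$, that it involves only even weights. Every such function is the constant
term of a central element, and the theorem follows. We need only that the
character is nonzero on the simple root generators. In \cite{S} its values must
be nonzero modulo $h$, and for $\Fh$ they satisfy a further normalization.

The two steps have classical models. For finite $W$--algebras the constant term
is the Miura map, whose injectivity is due to Lynch \cite{L}. Describing the
image of a Miura map by one condition for each simple root is familiar from the
work of Feigin and Frenkel \cite{FF}. Our second step adapts the textbook proof,
by singular vectors in Verma modules, that the Harish-Chandra image of a central
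element is symmetric \cite[\S7.4]{Di}; for its quantum version, with the
evenness condition, see \cite[Ch.~6]{J}. Our observation is that this argument
does not need a central element. It works for any invariant, because the
character does not vanish on $e_i^m$.

The cross--section theorem (Theorem $\mathrm C_q$ of \cite{S}; see also
\cite{SS}) is thus no longer needed. Since it is the main geometric result of
\cite{S}, we prove it as well. It was stated without proof in \cite[8.9]{St}.
He and Lusztig \cite{HL} proved it in all types using the braid monoid, and a
related result is in \cite{S3}. The simplest proof we know is that of Nie, Tan
and Yu \cite{NTY}. They filter $N_+$ by subgroups when $s$ is \emph{convex},
construct a convex conjugate of $s$ from its eigenspaces, and return to $s$ by
the cyclic shifts of \cite{HL}. We keep their filtration, and show in a few
lines that every Coxeter element is already convex, as they conjectured. This
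removes their other two steps.

Section \ref{sec:qg} fixes the notation and lists the standard facts that we
use. Section \ref{sec:model} states the theorems on the Whittaker model, and
Section \ref{sec:proof} proves them. Section \ref{sec:cross} treats the
cross--section theorem and depends only on Section \ref{sec:not}.

\section{Quantum groups}\label{sec:qg}

This section describes the two algebras. Nothing in it is new.

\subsection{Notation}\label{sec:not}

Write $\g=\n_-\oplus\hh\oplus\n_+$ and $\bb_-=\n_-\oplus\hh$. Let
$\alpha_1,\dots,\alpha_l$ be the simple roots. We identify $\hh$ with $\hh^*$ by
the invariant form $(\alpha_i,\alpha_j)=d_ia_{ij}$, so that the simple coroots
are $H_i=\alpha_i/d_i$. Let $\omega_i$ be the fundamental weights, $P$ the weight
lattice, $\rho=\sum\omega_i$, and $Q_+=\sum\Z_{\ge0}\alpha_i$. The shifted
action of the Weyl group $W$ is $w\cdot\lambda=w(\lambda+\rho)-\rho$.

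Put $s=s_1\cdots s_l$. The numbering of the simple roots is arbitrary, so this
covers all the Coxeter elements of \cite{S}. The positive roots made negative by
$s^{-1}$ are
\begin{equation}\label{gamma}
\gamma_i=s_1\cdots s_{i-1}\alpha_i=(1-s)\omega_i,\qquad i=1,\dots,l.
\end{equation}
They form a basis, because $\gamma_i\in\alpha_i+\sum_{j<i}\Z\alpha_j$. Hence
$1-s$ is invertible. The operator $\kappa=(1+s)(1-s)^{-1}$ is skew--symmetric,
and
\[
\kappa+1=2(1-s)^{-1},\qquad \kappa-1=2s(1-s)^{-1}.
\]
The lattice $\Lambda=(\kappa+1)P=(\kappa-1)P$ contains $2P$.

\subsection{The Coxeter realization of $U_h(\g)$}

Put $q^x=e^{hx}$, $q_i=q^{d_i}$ and $[y]_i=(q_i^y-q_i^{-y})/(q_i-q_i^{-1})$. The
algebra $U=U_h(\g)$ is topologically generated over $\C[[h]]$ by the commutative
Lie algebra $\hh$ and elements $X_i^\pm$, subject to the quantum Serre relations
and
\[
[x,X_j^\pm]=\pm(x,\alpha_j)X_j^\pm\quad(x\in\hh),\qquad
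[X_i^+,X_j^-]=\delta_{ij}[H_i]_i .
\]
We use the Hopf structure of \cite{CP}. Elements of $U^0=S(\hh)[[h]]$ are
regarded as functions of $\lambda\in\hh$ with values in $\C[[h]]$; for example,
$q^x(\lambda)=q^{(x,\lambda)}$. Weights of elements of $U$ refer to the adjoint
action of $\hh$.

Fix a normal ordering $\beta_1,\dots,\beta_N$ of the positive roots. Let
$X_\beta^\pm$ be the root vectors of \cite{KT}, which are iterated
$q$--commutators of the $X_i^\pm$. Choose any $\tau\in\operatorname{End}\hh$
with $\tau-\tau^*=\kappa$, and put
\[
e_\beta=X_\beta^+q^{\tau\beta},\quad f_\beta=q^{-\tau^*\beta}X_\beta^-,\qquad
e^t=e_{\beta_1}^{t_1}\cdots e_{\beta_N}^{t_N},\quad
f^r=f_{\beta_N}^{r_N}\cdots f_{\beta_1}^{r_1}.
\]
This is the Coxeter realization of \cite{S1,S}, except that we have absorbed a
Cartan factor $q^{\kappa\beta}$ into $f_\beta$. For $e_i=e_{\alpha_i}$,
$f_i=f_{\alpha_i}$ and $\varphi\in U^0$ the defining relations give
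\begin{equation}\label{rel}
e_i\,\varphi(\lambda)=\varphi(\lambda-\alpha_i)\,e_i,\qquad
[e_i,f_j]=\delta_{ij}\,q^{\kappa\alpha_i}[H_i]_i .
\end{equation}
Since $q^{\kappa\alpha_i}$ commutes with $e_i$ and
$\sum_{k=0}^{m-1}[y-2k]_i=[m]_i[y-m+1]_i$, it follows that
\begin{equation}\label{sl2}
[e_i^m,f_i]=[m]_i\,q^{\kappa\alpha_i}[H_i-m+1]_i\,e_i^{m-1}\qquad(m\ge1).
\end{equation}

We use four standard facts. None of them involves a non--singular character.

\begin{enumerate}
\item[(F1)] There is an algebra isomorphism $U\cong U(\g)[[h]]$ which is the
identity on $\hh$ and modulo $h$ \cite[Prop.~6.5.5]{CP}. The $e^t$ and the $f^r$
are topological bases of the closed subalgebras $U^+$ and $U^-$ generated by the
$e_i$ and by the $f_i$, and $U=U^-\widehat\otimes U^0\widehat\otimes U^+$. This is the
Poincar\'e--Birkhoff--Witt theorem \cite[Prop.~3.3]{KT}, with each basis vector
multiplied by an invertible Cartan factor.

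\item[(F2)] Let $x_a$ be an orthonormal basis of $\hh$. The universal
$R$--matrix of $U$ is
$\exp(h\sum x_a\otimes x_a)\prod_\beta g_\beta(hX_\beta^+\otimes X_\beta^-)$,
with the factors in the normal order \cite[Thm.~8.1]{KT}. Here $g_\beta$ is a
rescaled $q$--exponential. In particular $g_\beta(0)=1$ and
$g_\beta(y)\equiv\exp(u_\beta y)$ modulo $h$, with $u_\beta\in\C^\times$.
Twisting by $\exp(-h\sum\tau x_a\otimes x_a)$ gives a quasitriangular structure
\cite[Cor.~4.2.15]{CP} with $R$--matrix
\begin{equation}\label{R}
\cR=\exp\Big(h\sum_a(\kappa+1)x_a\otimes x_a\Big)
\prod_\beta g_\beta(h\,e_\beta\otimes f_\beta).
\end{equation}

\item[(F3)] Let $V$ be a finite--dimensional $\g$--module, and $\pi_V$ the
representation of $U$ on $V[[h]]$ given by (F1). Then
\[
C_V=(\mathrm{id}\otimes\operatorname{tr}_V)
\big(\cR_{21}\cR\,(1\otimes q^{2\rho})\big)
\]
is central in $U$ \cite{Dr}. The twist does not change $C_V$, since the diagonal
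entries in a weight basis have weight zero.

\item[(F4)] The projection $U(\g)\to S(\hh)$ along $\n_-U(\g)+U(\g)\n_+$ maps
the center $Z(\g)$ isomorphically onto the algebra $S(\hh)^{W\cdot}$ of shifted
invariants, which is a polynomial algebra in $l$ generators
\cite[\S\S7.3--7.4]{Di}. The algebra $\C[P]^W$ is freely generated by the
characters of the fundamental representations $V_1,\dots,V_l$
\cite[Ch.~VI, \S3.4; Ch.~VIII, \S7.7]{B}.
\end{enumerate}

\subsection{The algebra $\Fh$}

For a subgroup $\Gamma\subset\hh$, identify $\C[\Gamma]$ with the span of the
$q^x$, $x\in\Gamma$. A series $\sum h^k\varphi_k$ with $\varphi_k\in\C[\Gamma]$
converges in $U^0$. Its sum determines the $\varphi_k$, because it is a power
series in the independent variables $h,hH_1,\dots,hH_l$, and the $\varphi_k$
involve only the last $l$ of them. Thus $\C[\Gamma][[h]]\subset U^0$, and each
$q^x$ has a well--defined coefficient in an element of this ring.

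The algebra $\Fh$ is the $h$--adic completion of the $\C[[h]]$--algebra
generated by the entries, in weight bases, of all the matrices
\[
L^{-,V}=(\mathrm{id}\otimes\pi_V)\cR,\qquad
L^{+,V}=(\mathrm{id}\otimes\pi_V)\cR_{21}^{-1}.
\]
Its triangular decomposition is needed even to state the theorems. We include
the usual argument.

\begin{lemma}\label{pbw}
Put $E_\beta=he_\beta$ and $F_\beta=hf_\beta$. Then $\Fh$ is the subalgebra of
$U$ formed by the sums $\sum F^r\varphi_{rt}E^t$ in which the $\varphi_{rt}$
belong to $\C[\Lambda][[h]]$ and tend to zero $h$--adically in that ring.
\end{lemma}

\begin{proof}
By \eqref{R},
\begin{equation}\label{L}
L^{-,V}=D_+\sum_tE^t\otimes\pi_V(\eta_t),\qquad
L^{+,V}=\Big(\sum_rF^r\otimes\pi_V(\xi_r)\Big)D_- .
\end{equation}
Here $D_\pm$ equals $q^{(\kappa\pm1)\mu}$ on the weight space $V_\mu$, we have
$\eta_0=\xi_0=1$, and the $\eta_t$ and $\xi_r$ reduce modulo $h$ to bases of
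$U(\n_-)$ and $U(\n_+)$. Every $q^x$ with $x\in\Lambda$ is a diagonal entry. For
a suitable $V$, the finitely many $\pi_V(\eta_t)$ of a given weight are linearly
independent modulo $h$. So each $E^t$ is a $\C[[h]]$--linear combination of
entries of $D_+^{-1}L^{-,V}$.

Hence the $\C[[h]]$--span $S_+$ of the $q^xE^t$, $x\in\Lambda$, is also spanned
by the products of these $q^x$ with entries of the matrices $L^{-,V}$. It is an
algebra, because a product of entries of $L^{-,V}$ and $L^{-,V'}$ is an entry of
$L^{-,V'\otimes V}$. In the same way the span $S_-$ of the $F^rq^x$ is an
algebra. Now evaluate the first and third factors of the Yang--Baxter equation
\[
\cR_{13}\cR_{23}\cR_{12}^{-1}=\cR_{12}^{-1}\cR_{23}\cR_{13}
\]
in $V$ and $V'$. Since $\cR_{13}$ becomes an invertible matrix over $\C[[h]]$,
we get $S_+S_-\subset S_-S_+$. So the entries generate $S_-S_+$, which has the
basis $F^rq^xE^t$ by (F1). Its completion consists of the stated sums, and it
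embeds in $U$ by (F1) and the inclusion $\C[\Lambda][[h]]\subset U^0$.
\end{proof}

\section{The Whittaker model}\label{sec:model}

From here on the two algebras are treated together. Let $A$, $A^0$ and
$\varepsilon$ be given by either row of the table
\[
\begin{array}{c|ccc}
 & A & A^0 & \varepsilon\\ \hline
\text{case (h)} & U_h(\g) & U^0 & 1\\
\text{case (q)} & \Fh & \C[\Lambda][[h]] & h
\end{array}
\]
and put $E_\beta=\varepsilon e_\beta$, $F_\beta=\varepsilon f_\beta$. Every
$a\in A$ has a unique convergent expansion
\begin{equation}\label{exp}
a=\sum_{r,t}F^r\varphi_{rt}E^t,\qquad\varphi_{rt}\in A^0 .
\end{equation}
Let $\cN=A\cap U^+$, which is the closed span of the $E^t$. Let
$\cB=A\cap(U^-\widehat\otimes U^0)$, which consists of the sums $\sum F^r\varphi_r$.
In \cite{S} these subalgebras are called $U_h^s(\n_+)$ and $U_h^s(\bb_-)$ in
case (h), and $\mathcal F_h(N_-)$ and $\mathcal F_h(B_+)$ in case (q).

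Fix a character $\chi:\cN\to\C[[h]]$ which is \emph{non--singular}, meaning that
$c_i=\chi(E_i)\ne0$ for all $i$. Define $\rho_\chi:A\to\cB$ by
\[
\rho_\chi(a)=\sum_{r,t}F^r\varphi_{rt}\,\chi(E^t).
\]
This is the projection along the closed left ideal $I_\chi$ generated by
$\ker\chi$. For $a,a'\in A$, $b\in\cB$ and $x\in\cN$ it satisfies
\begin{equation}\label{rho}
\rho_\chi(bax)=b\,\rho_\chi(a)\,\chi(x),\qquad
\rho_\chi(aa')=\rho_\chi(a\,\rho_\chi(a')).
\end{equation}
An element $v\in\cB$ is an \emph{invariant} if $\rho_\chi([x,v])=0$ for all
$x\in\cN$. Equivalently,
\begin{equation}\label{inv}
\rho_\chi(xv)=\chi(x)\,v\qquad\text{for all }x\in\cN .
\end{equation}
Let $\cB^{\cN}$ be the space of invariants and $Z(A)$ the center of $A$. The
\emph{Whittaker model} of the center is $\cW=\rho_\chi(Z(A))$.

\begin{thmA}
The map $\rho_\chi:Z(A)\to\cB$ is an injective homomorphism of algebras. Its
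image $\cW$ is isomorphic to $\C[y_1,\dots,y_l][[h]]$. In case {\rm(q)} one may
take $y_i=\rho_\chi(C_{V_i})$.
\end{thmA}

\begin{thmB}
The Whittaker model is the whole space of invariants: $\cW=\cB^{\cN}$.
\end{thmB}

Case (h) contains Theorems $\mathrm A_h$ and $\mathrm B_h$ of \cite{S}, and case
(q) contains Theorems $\mathrm A_q$ and $\mathrm B_q$. The proofs are in the
next section.

\begin{remark}
The existence of non--singular characters is Sevostyanov's discovery \cite{S1}.
The proofs below do not depend on how $\chi$ is constructed, but we recall why
the $c_i$ can be prescribed. By \eqref{gamma}, $(\kappa+1)\alpha_i$ lies in the
span of $\omega_1,\dots,\omega_i$. Together with skew--symmetry, this gives
$(\kappa\alpha_i,\alpha_j)=\pm(\alpha_i,\alpha_j)$ for $i\neq j$. With
$m=1-a_{ij}$, the Serre relations defining $U^+$ become
\[
\sum_{k=0}^m(-z)^k\genfrac{[}{]}{0pt}{}{m}{k}_{q_i}e_i^{m-k}e_je_i^k=0,
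\qquad z=q^{(\kappa\alpha_i,\alpha_j)}=q_i^{\pm(m-1)}.
\]
By the $q$--binomial theorem the coefficients add up to
$\prod_{p=0}^{m-1}(1-q_i^{m-1-2p}z)=0$. So $e_i\mapsto c_i$ defines a character
$\chi$ in case (h). A non--simple $e_\beta$ has the form
$q^ae_\alpha e_{\alpha'}-q^be_{\alpha'}e_\alpha$ with $\beta=\alpha+\alpha'$ and
$a,b\in\C$. By induction $h^{\operatorname{ht}\beta-1}$ divides $\chi(e_\beta)$.
Therefore $E_\beta\mapsto h^{1-\operatorname{ht}\beta}\chi(e_\beta)$ defines a
character in case (q), and it sends $E_i$ to $c_i$.
\end{remark}

\section{Constant terms of invariants}\label{sec:proof}

In this section we prove Theorems A and B. For $v\in\cB$ write
$v=\sum_{\nu\in Q_+}v_\nu$, where $v_\nu$ has weight $-\nu$, and put $v_\nu=0$
for $\nu\notin Q_+$. We call $v_0\in A^0$ the \emph{constant term} of $v$. The
map $v\mapsto v_0$ is an algebra homomorphism.

\begin{lemma}\label{inj}
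An invariant with zero constant term is zero.
\end{lemma}

\begin{proof}
By \eqref{rel}, for $b\in U^-\widehat\otimes U^0$ we have
$e_ib=\partial_ib+(T_ib)e_i$, where
\[
\partial_i(f^r\varphi)=[e_i,f^r]\varphi,\qquad
T_i(f^r\varphi(\lambda))=f^r\varphi(\lambda-\alpha_i).
\]
Both operators preserve $U^-\widehat\otimes U^0$. The first raises weights by
$\alpha_i$ and the second preserves them. Condition \eqref{inv} for $x=E_i$
therefore reads $\varepsilon\partial_iv+c_iT_iv=c_iv$, that is,
\[
\varepsilon\,\partial_iv_\nu=c_i(1-T_i)\,v_{\nu-\alpha_i}\qquad
\text{for all }\nu .
\]

Suppose $v\ne0$, and choose $\nu$ of least height with $v_\nu\neq0$. Then
$\partial_iv_\nu=0$ for all $i$. Divide $v_\nu$ in $U$ by the largest possible
power of $h$, and reduce modulo $h$. We obtain a nonzero $b\in U(\bb_-)$ of
weight $-\nu$ with $\n_+b\subset U(\g)\n_+$.

Modulo the left ideal $U(\g)\n_+$, the Casimir element $\Omega\in Z(\g)$ is
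congruent to $p(\lambda)=(\lambda,\lambda+2\rho)$. Hence
\[
0=\Omega b-b\Omega\equiv pb-bp=b\,\big(p(\lambda-\nu)-p(\lambda)\big)
\pmod{U(\g)\n_+}.
\]
The algebra $U(\bb_-)$ is a domain and meets $U(\g)\n_+$ in zero. So
$p(\lambda-\nu)=p(\lambda)$ identically, which forces $\nu=0$. Thus $v_0\neq0$.
\end{proof}

Let $J$ be the algebra of invariants of the shifted action of $W$, taken in
$U^0$ in case (h) and in $\C[2P][[h]]$ in case (q).

\begin{lemma}\label{sym}
The constant term of an invariant belongs to $J$.
\end{lemma}

\begin{proof}
For $a\in A$ let $\sigma(a)\in A^0$ be the constant term of $\rho_\chi(a)$. In
the notation \eqref{exp}, $\sigma(a)=\sum_t\varphi_{0t}\chi(E^t)$. So $\sigma$
vanishes on elements whose weight is not in $Q_+$. By \eqref{rho} it is left
$A^0$--linear and vanishes on $F_iA$.

Let $v$ be an invariant. Fix $i$ and $m\geq1$. By \eqref{inv},
$\sigma(E_i^mv)=c_i^mv_0$. We compute the left side in a second way. The element
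$E_i^mv_\nu$ has weight $m\alpha_i-\nu$, so only the terms with $\nu=k\alpha_i$,
$0\le k\le m$, contribute. As $v_{k\alpha_i}\in F_i^kA^0$, we may replace $v$ by
$v_0+F_ib$ for some $b\in\cB$. By \eqref{rel} and \eqref{sl2},
\[
E_i^m(v_0+F_ib)=v_0(\lambda-m\alpha_i)E_i^m+F_iE_i^mb+\theta E_i^{m-1}b,
\]
where $\theta=\varepsilon^2[m]_i\,q^{\kappa\alpha_i}[H_i-m+1]_i\in A^0$.
Applying $\sigma$ gives
\begin{equation}\label{key}
c_i^m\big(v_0(\lambda)-v_0(\lambda-m\alpha_i)\big)\in\theta A^0 .
\end{equation}

On the hyperplane $(\lambda+\rho,H_i)=m$ we have $\theta(\lambda)=0$ and
$\lambda-m\alpha_i=s_i\cdot\lambda$. Since $c_i\neq0$ and $m$ is arbitrary,
$v_0(\lambda)-v_0(s_i\cdot\lambda)$ vanishes on infinitely many parallel
hyperplanes. The coefficient of each power of $h$ in it is a polynomial in
$\lambda$, so it vanishes identically. Thus $v_0$ is invariant under the shifted
action, which settles case (h).

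In case (q) it remains to show that only exponents in $2P$ occur. Here
\[
\theta=\big(q^{2\alpha_i}-q_i^{2m-2}\big)\cdot
\frac{h^2[m]_i\,q_i^{1-m}}{q_i-q_i^{-1}}\;q^{(\kappa-1)\alpha_i},
\]
so the left side of \eqref{key} is divisible in $A^0$ by
$q^{2\alpha_i}-q_i^{2m-2}$. Suppose $q^x$ occurs in $v_0$, and let $\psi$ be the
part of $v_0$ with exponents in $x+2\Z\alpha_i$. Taking this part commutes with
translation of $\lambda$ and with multiplication by $q^{2\alpha_i}-q_i^{2m-2}$.
Hence $c_i^m(\psi(\lambda)-\psi(\lambda-m\alpha_i))$ is divisible by the same
factor, for every $m$. The preceding paragraph now applies to $\psi$ and gives
$\psi(s_i\cdot\lambda)=\psi(\lambda)$. The substitution
$\lambda\mapsto s_i\cdot\lambda$ takes $q^x$ to $q^{-(x,\alpha_i)}q^{s_ix}$.
Therefore $s_ix\in x+2\Z\alpha_i$, that is, $(x,H_i)\in2\Z$. This holds for all
$i$, so $x\in2P$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
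Let $z,z'\in Z(A)$ and $x\in\cN$. By \eqref{rho},
\[
\rho_\chi(x\rho_\chi(z))=\rho_\chi(zx)=\chi(x)\rho_\chi(z),\qquad
\rho_\chi(z'z)=\rho_\chi(\rho_\chi(z)z')=\rho_\chi(z)\rho_\chi(z').
\]
So $\rho_\chi$ is multiplicative on $Z(A)$ and maps it into $\cB^{\cN}$. By
Lemma \ref{sym} we have maps
\begin{equation}\label{chain}
Z(A)\xrightarrow{\ \rho_\chi\ }\cB^{\cN}\xrightarrow{\ v\mapsto v_0\ }J .
\end{equation}
The second is injective by Lemma \ref{inj}. We show that the composite is
bijective. Then both maps are bijective, and the generators of $\cW$ will be
found along the way.

An element $z\in Z(A)$ commutes with the $e_i$, the $f_i$ and the $q^x$,
$x\in\Lambda$. It therefore commutes with $x=h^{-1}\log q^x$, and so
$Z(A)\subset Z(U)$. In particular $z$ has weight zero, and the composite
\eqref{chain} sends $z$ to the coefficient $\hc(z)=\varphi_{00}$ of \eqref{exp}.
By (F1), $Z(U)\cong Z(\g)[[h]]$, and $\hc:Z(U)\to U^0$ reduces modulo $h$ to the
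Harish-Chandra map of (F4). Hence $\hc$ is injective.

In case (h), the map $\hc:Z(U)\to J=S(\hh)^{W\cdot}[[h]]$ is surjective modulo
$h$ by (F4). It is therefore surjective, by completeness. Also
$J\cong\C[y_1,\dots,y_l][[h]]$ by (F4).

In case (q), $C_V$ is the trace of $(L^{+,V})^{-1}L^{-,V}\pi_V(q^{2\rho})$. By
\eqref{L}, the first factor is triangular with entries in $\cB$, and the second
has entries in $A^0\cN$. So $C_V\in Z(A)$, and only $D_-^{-1}$ and $D_+$
contribute to $\varphi_{00}$. This gives
\[
\hc(C_V)(\lambda)=\sum_\mu\dim V_\mu\;q^{2(\mu,\lambda+\rho)} .
\]
The substitution $\lambda\mapsto\lambda+\rho$ identifies $\C[2P]^W[[h]]$ with
$J$. By (F4), the elements $\hc(C_{V_i})$ therefore generate $J$ freely as a
commutative topological algebra. Since $Z(A)$ is complete, $\hc$ maps it onto
$J$, and the $\rho_\chi(C_{V_i})$ generate $\cW$ freely.
\end{proof}

\begin{remark}
An endomorphism of the $A$--module $A/I_\chi\cong\cB$ is determined by the image
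of $1$, which is an invariant. By Theorems A and B it is multiplication by a
unique central element. So $\cW\cong\operatorname{End}_A(A/I_\chi)^{opp}$, which
is the description of $\cW$ in \cite{S} as a Hecke algebra in degree zero.
\end{remark}

\begin{remark}
Replace $\C[[h]]$ by $\C$, $q^x$ by $1$ and $[y]_i$ by $y$. Then the argument
for case (h) becomes a proof of Kostant's theorem for $U(\g)$.
\end{remark}

\section{Cross--section theorem}\label{sec:cross}

We now turn to the geometric result. Let $G$ be the simply connected group with
Lie algebra $\g$, and let $N_\pm$ be the subgroups with Lie algebras $\n_\pm$.
We also write $s$ for any representative of the Coxeter element in $G$, and put
$N_+'=N_+\cap sN_-s^{-1}$.

\begin{thmC}
The map $N_+\times N_+'s\to N_+sN_+$, $(u,x)\mapsto uxu^{-1}$, is an isomorphism
of varieties.
\end{thmC}

We use two standard facts \cite[\S\S14.4--14.5, 14.12]{Bo}. First, if a set of
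positive roots contains every root that is a sum of two of its elements, then
the product of its root subgroups is a subgroup, independent of the order of the
factors. Second, by the Bruhat decomposition, multiplication is an isomorphism
of varieties
\begin{equation}\label{bruhat}
N_+'s\times N_+\longrightarrow N_+sN_+ .
\end{equation}

Following \cite{NTY}, for a positive root $\alpha$ let $n(\alpha)$ be the least
$k\ge1$ for which $s^{-k}\alpha$ is negative. Such a $k$ exists, because the sum
of the $s$--orbit of $\alpha$ is fixed by $s$ and hence is zero. If
$n(\alpha)\ge2$, then $n(s^{-1}\alpha)=n(\alpha)-1$.

\begin{lemma}\label{convex}
If $\alpha$, $\beta$ and $\delta=\alpha+\beta$ are positive roots, then
$n(\delta)\le\max(n(\alpha),n(\beta))$.
\end{lemma}

\begin{proof}
Suppose not, and put $k=n(\alpha)$. By \eqref{gamma},
$\alpha=s^{k-1}(1-s)\omega_i$ for some $i$, so $(\kappa-1)\alpha=2s^k\omega_i$.
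Since $k<n(\delta)$, the root $s^{-k}\delta$ is positive. Hence
\[
((\kappa-1)\alpha,\delta)=2(\omega_i,s^{-k}\delta)\ge0 .
\]
The same holds for $\beta$. Adding the two inequalities and using the
skew--symmetry of $\kappa$, we get
$0\le((\kappa-1)\delta,\delta)=-(\delta,\delta)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{convex}, the root subgroups with $n(\alpha)\le k$ multiply to a
subgroup $N^{(k)}$. We have $N^{(0)}=\{1\}$, $N^{(1)}=N_+'$, and $N^{(K)}=N_+$
for large $K$. Let $k\ge1$. Factor an element of $N^{(k)}$ with the roots of
$N_+'$ on the left, and move the remaining factors across $s$. This gives
\begin{equation}\label{push}
N^{(k)}\,N_+'s=N^{(k)}s\subset N_+'s\,N^{(k-1)} .
\end{equation}

Write $L\in N_+sN_+$ as $L=xu$ according to \eqref{bruhat}, and replace $L$ by
$uLu^{-1}=ux$. By \eqref{push}, this operation maps $N_+'sN^{(k)}$ into
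$N_+'sN^{(k-1)}$. After $K$ steps we arrive in $N_+'s$. The result and the
conjugating element depend regularly on $L$, so the map in the theorem has a
regular right inverse.

It remains to prove injectivity. Suppose $uxu^{-1}=x'$ with $x,x'\in N_+'s$ and
$u\in N^{(k)}$, $k\geq1$. Then $x'u=ux\in N_+'sN^{(k-1)}$ by \eqref{push}, so
$u\in N^{(k-1)}$ by \eqref{bruhat}. Repeating this gives $u=1$.
\end{proof}

\begin{remark}
Lemma \ref{convex}, applied to $s$ and $s^{-1}$, says that $s$ is convex in the
sense of \cite{NTY}. This is the untwisted case of their Conjecture 4.1, which
they verified when the order of $s$ is $2m$ and $s^m$ is the longest element.
The form $((\kappa-1)x,y)$ is, up to normalization and transposition, the Euler
form of quiver theory, where its signs along the orbits of $s$ are familiar.
Speyer \cite{Sp} uses its skew--symmetric part in a similar spirit.
\end{remark}

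\end{document}
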